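# Sussmann's infinite product: the sharp radius of absolute convergence, and convergence along rough paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Borgne and Marbach proved that Sussmann's product converges for finitely many analytic vector fields on $\mathbb R^d$ when the controls are small enough in $L^1$. We determine the optimal smallness condition for absolute convergence. If the vector fields satisfy Cauchy bounds of radius $R$, the product converges absolutely when the weighted $L^1$ norm of the controls is at most $R/8$. This holds for every Hall set, in every Banach space and for countably many controls, and $1/8$ cannot be increased. For the classical Hall sets we also prove convergence along all small weakly geometric rough paths, and hence for Stratonovich equations in small time. This extension is false for the Lyndon Hall set.

## 1. Setting and results

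### 1.1 The product

Let $I$ be a finite or countable alphabet and $\mathrm{Br}(I)$ the free magma on $I$. The number of letters of $b$ is $|b|$. As in [LM], a *Hall set* is a totally ordered set $\mathcal B$ with $I\subset\mathcal B\subset \mathrm{Br}(I)$ such that:

- $(a,c)\in\mathcal B$ if and only if $a,c\in\mathcal B$, $a<c$, and either $c\in I$ or $c=(c',c'')$ with $c'\le a$;
- $a<(a,c)$ whenever $(a,c)\in\mathcal B$.

For controls $u_i\in L^1(0,T)$, Sussmann's coordinates are
$$\xi_i(t,u)=\int_0^t u_i,\qquad \xi_b(t,u)=\frac1{m!}\int_0^t\xi_a^m\,\dot\xi_c\quad\text{if } b=\mathrm{ad}_a^m(c)\text{ with $m$ maximal}.$$
For a word $w=w_1\cdots w_n$, let $S^w(t,u)=\int_{0<t_1<\dots<t_n<t}u_{w_1}(t_1)\cdots u_{w_n}(t_n)$.

A bold letter $\mathbf b=(b_1\le\dots\le b_k)$ denotes a finite nondecreasing sequence in $\mathcal B$, possibly empty, and $|\mathbf b|=\sum_j|b_j|$. Given numbers $(\zeta_b)$, put $\zeta_{\mathbf b}=\prod_b\zeta_b^{m_b}/m_b!$, where $m_b$ is the multiplicity of $b$ in $\mathbf b$.

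Reading brackets as commutators, the products $b_k\cdots b_1$ form a basis of the free associative algebra, by the Poincaré–Birkhoff–Witt theorem. Sussmann's formal factorization ([S]; see [BLM1, §2.5] for general Hall sets) states that
$$\sum_w S^w(t,u)\,w=\sum_{\mathbf b}\xi_{\mathbf b}(t,u)\,b_k\cdots b_1. \tag{1}$$
This is a finite identity in each multidegree, so it also holds for countable $I$.

Let $E$ be a real Banach space. Let $f_i$ be vector fields on the ball $\{|x|<R\}$, equal there to their Taylor series at $0$, with
$$\|D^kf_i(0)\|\le M_i\,k!\,R^{-k}\qquad(k\ge0). \tag{H}$$
Here $M_i>0$ and the norm is that of multilinear maps. Any finite family of analytic vector fields near $0\in\mathbb R^d$ satisfies (H) for some $R$ and $M_i$. We study
$$\dot x=\sum_i u_i(t)f_i(x),\qquad x(0)=x_0. \tag{2}$$

Put $f_{(a,c)}=Df_c\cdot f_a-Df_a\cdot f_c$. For a finite set $J=\{b_1<\dots<b_k\}\subset\mathcal B$, let
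$$G_J=e^{\xi_{b_1}f_{b_1}}\circ\dots\circ e^{\xi_{b_k}f_{b_k}},$$
where $e^f$ is the time-one flow of $f$. Sussmann's product *converges* at $x_0$ if the net $G_J(x_0)$ converges. It converges *absolutely* if in addition $\sum_b|\xi_bf_b(x_0)|<\infty$.

### 1.2 Known results

Sussmann [S] proved local convergence for bounded linear vector fields. The analytic case was posed as an open problem in [BLM1] and solved by Le Borgne and Marbach [LM]. For $I$ finite, $E=\mathbb R^d$ and any Hall set, they prove that the product converges absolutely to $x(t)$ when $|x_0|$ and $\|u\|_{L^1}$ are at most some $\eta>0$.

The $\eta$ given by their proof decays like $1/|I|$, and they show that their key estimate fails for infinite alphabets. Their theorem is the one used in the later paper [BLM2], and I know of no stronger one.

For rough drivers, local convergence results are known for the Taylor series summed by degree [BZ, FZ]. They do not bound the individual factors of the product.

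### 1.3 New results

Let $C_n=\frac1{n+1}\binom{2n}{n}$.

**Theorem 1.** *Let $\mathcal B$ be any Hall set, assume (H), and put $\ell=\sum_iM_i\|u_i\|_{L^1(0,T)}$. Suppose that $0\le r<R$ and*
$$8R\ell\le(R-r)^2 .$$
*Then for $|x_0|\le r$ the solution of (2) exists on $[0,T]$, all $G_J(x_0)$ are defined, and the product converges to $x(t)$ uniformly in $t$ and $x_0$. The convergence is absolute, with*
$$\sum_{|b|=n}|\xi_b(t,u)f_b(x_0)|\le\frac{2^{n-1}C_{n-1}}{n}\,\frac{(R\ell)^n}{(R-r)^{2n-1}}. \tag{3}$$
*If $\mathcal B$ has a least element $i_0$, as it does when $I$ is finite, then $\|u_{i_0}\|_{L^1}$ may be replaced by $\sup_t|\int_0^tu_{i_0}|$ in the definition of $\ell$.*

At $x_0=0$ the condition is $\ell\le R/8$. Both this constant and (3) are optimal.

**Theorem 2.** *Take $R=M_i=1$ and $r=0$.*

*(a) For every $n$, the constant in (3) is best possible, even among systems with $I$ finite and $E$ finite-dimensional.*

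*(b) For every $\ell>1/8$ there are a finite alphabet, a Hall set, vector fields on a Banach space satisfying (H), and controls with $\sum_i\|u_i\|_{L^1}=\ell$, such that $\sum_b|\xi_b(T,u)f_b(0)|=\infty$.*

We next remove the assumption of bounded variation. Let $I$ be finite and let $\mathbf X$ be a weakly geometric $p$-rough path over $\mathbb R^I$ on $[0,T]$, with signature $(S^w_{s,t})$; see [FV]. Put
$$\|\mathbf X\|_p=\max_{1\le|w|\le p}\ \sup_{(t_j)}\Big(\sum_j|S^w_{t_j,t_{j+1}}|^{p/|w|}\Big)^{1/p},$$
where the supremum is over partitions of $[0,T]$. By (1), each $\xi_b$ is a fixed finite linear combination of the $S^w$. This defines $\xi_b(t,\mathbf X)$.

Let $\varpi(b)$ be the product of $1+|a|/|c|$ over the internal nodes $(a,c)$ of $b$. Call $\mathcal B$ *balanced* if there is a $K$ with $\varpi(b)\le K^{|b|}$ for all $b\in\mathcal B$. Every length-compatible Hall set is balanced with $K=2$; these are the Hall sets of M. Hall and Sussmann. Hall sets ordered compatibly with positive weights on the letters are also balanced.

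**Theorem 3.** *Let $I$ be finite, $E=\mathbb R^d$, $\mathcal B$ balanced and $p\ge1$. Assume (H) with all $M_i=M$. There is $\eta=\eta(p,|I|,K)>0$ such that the following holds when $M\|\mathbf X\|_p\le\eta R$ and $|x_0|\le R/2$.*

*The rough differential equation $dx=\sum_if_i(x)\,d\mathbf X^i$, $x(0)=x_0$, has a solution on $[0,T]$, and the product converges to it absolutely and uniformly. Keeping only the factors with $|b|\le N$ gives an error at most*
$$R\,\big(M\|\mathbf X\|_p/(\eta R)\big)^{N+1}.$$

In particular, take the Stratonovich lift of $(t,B^1,\dots,B^m)$, where $B$ is a Brownian motion. Then the solution of a Stratonovich equation with analytic coefficients almost surely equals its Sussmann product up to a positive stopping time.

Some condition on the Hall set is necessary.

**Theorem 4.** *Let $\mathcal B$ be a Hall set on $\{0,1,2\}$ in which every element containing $0$ precedes $1$ and $2$, for example the Lyndon Hall set of [LM, §4.2]. On $\{(x,y)\in\mathbb R^2:|x|<1\}$ let $f_0=(1-x)^{-1}\partial_y$ and $f_1=f_2=\partial_x$.*

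*(a) For every $p>1$ there are smooth controls with $\|\mathbf X\|_p$ arbitrarily small for which the product does not converge at the origin.*

*(b) For the driver $(t,B^1,B^2)$ and each $T>0$, almost surely the product at time $T$ does not converge at the origin.*

Theorem 2 concerns absolute convergence: I do not claim that the net $G_J$ itself can diverge for every $\ell>R/8$. Nor do I claim that balance is necessary in Theorem 3.

The main new tool is the exchange inequality of Lemma 5, which identifies the worst Hall order. It is combined with Cauchy majorants and Hall's collecting process (see [R]). The estimates of [LM] are not used.

**Normalization.** Replace the norm by $|\cdot|/R$, $f_i$ by $Rf_i/M_i$, and $u_i$ by $M_iu_i/R$. The fields $\xi_bf_b$ do not change. From now on, $R=M_i=1$.

## 2. An extremal property of the collecting process

### 2.1 A weighted merging process

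Fix $0<\theta\le1$. A *position* is a list $(q_1,\dots,q_k;q)$ of positive numbers. To *play* entry $i$ is to delete $q_i$ and make one of the following moves.

- **Merge** $i\to j$, with $i<j\le k$: replace $q_j$ by $q_i+q_j+1$. The weight is $q_i+q_j$.
- **Collect** $i\to\infty$: replace $q$ by $q+q_i+1$. The weight is $\theta q$.

A *strategy* chooses the entry to play as a function of the previous moves. A *run* is a sequence of $k$ moves that follows the strategy, and its weight is the product of their weights. The *value* of the strategy is the sum of the weights of all its runs.

**Lemma 5.** *From every position, always playing the leftmost entry has the largest value.*

*Proof.* Let $F$ be the value of the leftmost strategy. Let $F_i$ be the value of playing entry $i$ first and the leftmost entry afterwards. We prove $F_i\le F$ by induction on $k$. A second induction on $k$ then bounds the value of every strategy by $F$.

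Let $i>1$, and keep the original labels of the entries. We compare "play $i$, then $1$" with "play $1$, then $i$", each followed by the leftmost strategy. The first has value $F_i$. The second has value at most $F$, by the induction hypothesis applied after its first move. So it suffices to show that the first value is at most the second.

Moves $i\to j$ and $1\to l$ with $l\notin\{i,j\}$ give the same position and the same weight in either order.

For each $j>i$, including $j=\infty$, the first order has one remaining pair of moves, $(i\to j,\ 1\to j)$. The second has two, $(1\to j,\ i\to j)$ and $(1\to i,\ i\to j)$. All three pairs lead to the same position.

For $j$ finite, the second move has weight $q_1+q_i+q_j+1$ in all three cases, and the first moves satisfy
$$q_i+q_j\le(q_1+q_j)+(q_1+q_i).$$
For $j=\infty$, we need
$$\theta^2q(q+q_i+1)\le\theta^2q(q+q_1+1)+\theta q(q_1+q_i),$$
which holds because $\theta\le1$. ∎

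Let $W_n(\theta)$ be the value of the leftmost strategy from $(1,\dots,1;1)$, with $n$ entries before the semicolon. Let $V_n$ be the total weight of the possible first $n-1$ moves when all of them are merges.

**Lemma 6.** *We have*
$$\lim_{\theta\to0}\frac{W_n(\theta)}\theta=V_n=(n-1)!\,2^{n-1}C_{n-1}\quad(n\ge1),\qquad \sum_{n\ge0}\frac{W_n(1)}{n!}\,8^{-n}\le\sqrt e .$$

*Proof.* The entries are played in the order $1,\dots,n$. An entry made of $k$ original entries equals $2k-1$.

For $V_n$, the last merge is $n-1\to n$ and has weight $2(n-1)$. Choosing which original entries have been absorbed by entry $n-1$ gives
$$V_1=1,\qquad V_n=2(n-1)\sum_{k=1}^{n-1}\binom{n-2}{k-1}V_kV_{n-k}.$$
Hence $A(z)=\sum_{n\ge1} V_nz^{n-1}/(n-1)!$ satisfies $A=1+2zA^2$. So $A(z)=2/(1+\sqrt{1-8z})$, which gives the formula for $V_n$.

Similarly, choosing the entries absorbed by entry $n$ gives
$$W_0=1,\qquad W_n=\theta\sum_{k=1}^n\binom{n-1}{k-1}V_k\,\big(2(n-k)+1\big)\,W_{n-k}.$$
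Thus $W_n=\theta V_n+O(\theta^2)$ for $n\ge1$.

For $\theta=1$, the series $\mathcal W=\sum W_nz^n/n!$ satisfies $\mathcal W'=A(\mathcal W+2z\mathcal W')$. Since $1-2zA=1/A$, we get $\mathcal W(z)=\exp\int_0^zA^2$. Finally, $A\le2$ on $[0,1/8]$. ∎

### 2.2 Application to Hall sets

Define
$$q_b=2|b|-1,\qquad\kappa_i=1,\qquad\kappa_{(a,c)}=(q_a+q_c)\kappa_a\kappa_c,$$
$$\kappa_{\mathbf b}=\prod_{j=1}^k\kappa_{b_j}\big(1+2|b_1|+\dots+2|b_{j-1}|\big).$$

The collecting process expands a word $w$ in the basis $b_k\cdots b_1$. At each stage we have a product $c_1\cdots c_m$ of uncollected factors, followed by the factors already collected. Initially the $c_j$ are the letters of $w$. Let $a=c_i$ be the rightmost occurrence of the least uncollected factor, and use
$$c_1\cdots c_m=c_1\cdots\widehat{c_i}\cdots c_m\,a+\sum_{j>i}c_1\cdots\widehat{c_i}\cdots[a,c_j]\cdots c_m ,$$
where the hat marks an omitted factor. In the first term, $a$ becomes collected.

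The following invariant is preserved. All factors lie in $\mathcal B$. All collected factors, and all left factors of uncollected ones, are at most the least uncollected factor. Indeed, $a<c_j$ for $j>i$, so the invariant and the Hall axioms give $(a,c_j)\in\mathcal B$ and $(a,c_j)>a$.

Let $\nu(w,\mathbf b)\ge0$ be the number of runs that end with $b_k\cdots b_1$. Then $w=\sum_{\mathbf b}\nu(w,\mathbf b)\,b_k\cdots b_1$, and (1) gives
$$\xi_{\mathbf b}=\sum_w\nu(w,\mathbf b)\,S^w. \tag{4}$$

Now replace each uncollected factor $c$ by $q_c$, and let $q$ be one plus twice the total length collected. The collecting process becomes a strategy for the process of §2.1. A run ending with $\mathbf b=(b_1,\dots,b_k)$ has weight $\theta^k\kappa_{\mathbf b}$. By Lemma 5, for $|w|=n$,
$$\sum_{\mathbf b}\nu(w,\mathbf b)\,\theta^{k}\kappa_{\mathbf b}\le W_n(\theta).$$

Let $v$ be a nonnegative control on $[0,T']$ with total mass $\ell=\sum_i\int v_i$. Write $\bar\xi_b=\xi_b(T',v)$. The numbers $S^w(T',v)$ with $|w|=n$ are nonnegative and sum to $\ell^n/n!$. Using (4), first with $\theta\to0$ and then with $\theta=1$, we obtain
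$$\sum_{|b|=n}\kappa_b\bar\xi_b\le V_n\frac{\ell^n}{n!},\qquad\sum_{|\mathbf b|=n}\kappa_{\mathbf b}\bar\xi_{\mathbf b}\le W_n(1)\frac{\ell^n}{n!}. \tag{5}$$

## 3. A domination principle

Let $g$ be a smooth map from the unit ball to $E$. Let $\chi$ be a power series with nonnegative coefficients that converges on $[0,1)$. Write $g\prec\chi$ if
$$\|D^kg(x)\|\le\chi^{(k)}(|x|)\qquad\text{for all }k\ge0\text{ and }|x|<1.$$
By Leibniz's rule, $g\prec\chi$ and $f\prec\phi$ imply $Dg\cdot f\prec\chi'\phi$.

Put $\psi(r)=1/(1-r)$ and $\iota(r)=r$. Then $\mathrm{id}\prec\iota$, and $f_i\prec\psi$ by (H). By induction,
$$f_b\prec\phi_b:=\kappa_b\psi^{q_b}. \tag{6}$$

Let $L_bg=Dg\cdot f_b$ and $\bar L_b\chi=\chi'\phi_b$. Put $L_{\mathbf b}=L_{b_k}\cdots L_{b_1}$, and define $\bar L_{\mathbf b}$ in the same way. Then
$$L_{\mathbf b}\,\mathrm{id}\prec\bar L_{\mathbf b}\iota,\qquad\bar L_{\mathbf b}\psi=\kappa_{\mathbf b}\psi^{1+2|\mathbf b|}. \tag{7}$$

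**Proposition 7.** *Let $v,\ell,\bar\xi_b$ be as in (5). Let $0\le r<1$ and suppose that $\rho:=8\ell/(1-r)^2\le1$. Put $r_*=1-(1-r)e^{-1/2}$ and $d_{\mathbf b}=\bar\xi_{\mathbf b}\,(\bar L_{\mathbf b}\iota)(r)$. Let $|x_0|\le r$.*

*(i) We have $\sum_{\mathbf b}d_{\mathbf b}\le r_*<1$ and $\sum_{|\mathbf b|>N}d_{\mathbf b}\le\rho^{N+1}$.*

*(ii) Suppose $|\zeta_b|\le\bar\xi_b$ for all $b$. Then every finite ordered product $G_J$ of the flows $e^{\zeta_bf_b}$ is defined at $x_0$, and*
$$G_J(x_0)=\sum_{\mathbf b\subset J}\zeta_{\mathbf b}\,(L_{\mathbf b}\mathrm{id})(x_0), \tag{8}$$
*where $\mathbf b\subset J$ means that all entries of $\mathbf b$ lie in $J$. The terms are bounded by $d_{\mathbf b}$. Hence $G_J(x_0)$ converges, uniformly in $\zeta$ and $x_0$, to the sum over all $\mathbf b$. Also,*
$$\sum_{|b|=n}|\zeta_bf_b(x_0)|\le V_n\frac{\ell^n}{n!}(1-r)^{1-2n}.$$

*(iii) Let $u$ be a control with $\sum_i\|u_i\|_{L^1}<\infty$ and $|\xi_b(t,u)|\le\bar\xi_b$ for all $b$ and all $t\le T$. Then the solution of (2) exists on $[0,T]$, satisfies $|x(t)|\le r_*$, and is the limit in (ii) for $\zeta_b=\xi_b(t,u)$.*

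Part (iii) does not require $u$ to be small in $L^1$.

*Proof.* (i) Let $\gamma_b$ be the time-one flow of the scalar equation $\dot s=\bar\xi_b\phi_b(s)$. With $n=|b|$,
$$(1-\gamma_b(s))^{2n}=(1-s)^{2n}-2n\kappa_b\bar\xi_b ,$$
and $\gamma_b(s)<1$ is defined exactly when the right side is positive. In that case the binomial series gives
$$\chi(\gamma_b(s))=\sum_{m\ge0}\frac{\bar\xi_b^m}{m!}(\bar L_b^m\chi)(s) \tag{9}$$
for $\chi=\iota$ and for $\chi=\psi^q$ with $q>0$. Otherwise the series for $\chi=\psi$ diverges.

By (5), (7) and Lemma 6,
$$\sum_{\mathbf b}\bar\xi_{\mathbf b}(\bar L_{\mathbf b}\psi)(r)\le\psi(r)\sum_n\frac{W_n(1)}{n!}\Big(\frac\rho8\Big)^n\le\sqrt e\,\psi(r). \tag{10}$$

Let $J=\{b_1<\dots<b_k\}$ and restrict the sum in (10) to $\mathbf b\subset J$. Sum first over the multiplicity of $b_k$, then over that of $b_{k-1}$, and so on. All terms are nonnegative and the total is finite, so each successive flow is defined and (9) applies. Thus $\Gamma_J(r)=\gamma_{b_1}\circ\dots\circ\gamma_{b_k}(r)$ is defined and $\psi(\Gamma_J(r))\le\sqrt e\,\psi(r)$. This means $\Gamma_J(r)\le r_*$.

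The same computation with $\iota$ gives $\sum_{\mathbf b\subset J}d_{\mathbf b}=\Gamma_J(r)$, which proves the first bound. For the second, apply the first to $v/\rho$ and use that $d_{\mathbf b}$ is homogeneous of degree $|\mathbf b|$ in $v$. The case $\rho=0$ is trivial.

(ii) Let $|x|\le s$ and suppose that $\gamma_b(s)$ is defined. By (6) and comparison, the trajectory of $\zeta_bf_b$ from $x$ exists up to time one, and its norm is bounded by the scalar trajectory from $s$.

Let $g\prec\chi$, where $\chi$ is $\iota$ or a positive multiple of some $\psi^q$. The integral remainder in Taylor's formula for $g$ along this trajectory is bounded by the corresponding remainder in (9), which tends to zero. Hence
$$g(e^{\zeta_bf_b}x)=\sum_{m\ge0}\frac{\zeta_b^m}{m!}(L_b^mg)(x).$$
Iterating from $g=\mathrm{id}$ gives (8). The rearrangements are justified by (7) and (i). The last inequality follows from (5) and (6).

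(iii) Put
$$g_n(t)=\sum_{|\mathbf b|=n}\xi_{\mathbf b}(t,u)(L_{\mathbf b}\mathrm{id})(x_0),\qquad g(t,\lambda)=\sum_n\lambda^ng_n(t).$$
The $g_n$ are continuous and $\sum_n\sup_t|g_n(t)|\le r_*$. Since $L_{(a,c)}=L_aL_c-L_cL_a$, identity (1) gives
$$g_n(t)=\sum_{|w|=n}S^w(t,u)\,(L_{w_1}\cdots L_{w_n}\mathrm{id})(x_0).$$
So $g(t,\lambda)$ is the Chen–Fliess series for the control $\lambda u$.

For small $\lambda$, the solution driven by $\lambda u$ stays in the ball of radius $r_*$. The remainder after $n$ iterated integrations is then at most $\big(2|\lambda|\psi(r_*)^2\sum_i\|u_i\|_{L^1}\big)^n$. So for small $\lambda$ the series equals the solution, that is,
$$g(t,\lambda)=x_0+\lambda\int_0^t\sum_iu_i(s)f_i(g(s,\lambda))\,ds. \tag{11}$$

By (H), $f_i(g(s,\lambda))$ is a power series in $\lambda$, and the sup norms in $s$ of its coefficients sum to at most $\psi(r_*)$. Both sides of (11) are therefore power series that converge absolutely for $|\lambda|\le1$. They agree near $0$, so they agree at $\lambda=1$. Thus $g(\cdot,1)$ solves (2). The solution is unique because the fields are locally Lipschitz, uniformly in $i$. ∎

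## 4. Proof of Theorem 1

Take $v_i=|u_i|$. By (4), $|\xi_b(t,u)|\le\xi_b(T,v)$. Proposition 7 and Lemma 6 give the convergence and (3). The right side of (3) is summable, even when $8\ell=(1-r)^2$, because $C_n=O(4^nn^{-3/2})$.

Now let $i_0$ be the least element of $\mathcal B$. It is a letter, since $a<(a,c)$. Define $v$ on $[0,T+1]$ by
$$v_{i_0}=\Big(\sup_t\Big|\int_0^tu_{i_0}\Big|\Big)\mathbf 1_{(0,1)},\qquad v_i(t)=|u_i(t-1)|\,\mathbf 1_{(1,T+1)}(t)\quad(i\ne i_0).$$
Then $|\xi_{i_0}(t,u)|\le\xi_{i_0}(t+1,v)$. In a decomposition $b=\mathrm{ad}_a^m(c)$ we have $c>a$, so $c\neq i_0$. By induction, $|\dot\xi_b(t,u)|\le\dot\xi_b(t+1,v)$ almost everywhere for every $b\ne i_0$. Proposition 7 applies with this $v$. ∎

## 5. Proof of Theorem 2

Any total order on $\mathrm{Br}(I)$ in which $a<c$ implies $a<(a,c)$ determines a Hall set, by applying the first axiom recursively.

### Part (a)

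Let $I=\{1,\dots,N\}$. Order brackets by their rightmost letter, then by length, and break the remaining ties arbitrarily. Take $u_i=(\ell/N)\mathbf 1_{(i-1,i)}$ and $T=N$.

Let $E$ be the space of arrays $x=(x_j^\pi)$, indexed by $j\in I$ and by permutations $\pi$ of $I$, with norm $\max_\pi\sum_j|x_j^\pi|$. Set
$$f_i=\sum_\pi y_i^\pi\,\frac{\partial}{\partial x_i^\pi},\qquad y_i^\pi=\Big(1-\sum_j\operatorname{sgn}(\pi(i)-\pi(j))\,x_j^\pi\Big)^{-1}.$$
These fields satisfy (H).

We claim that $|f_b(0)|\ge\kappa_b$ if $b$ has distinct letters. Choose $\pi$ increasing along the letters of $b$ from left to right, and look only at the $\pi$-component. There
$$\partial_jy_i=\operatorname{sgn}(\pi(i)-\pi(j))\,y_i^2 .$$
We show by induction that every subtree $b'$ of $b$ satisfies $f_{b'}=\sum_{j\in b'}P_j\partial_j$. Here the $P_j$ are homogeneous polynomials of degree $q_{b'}$ in $(y_i)_{i\in b'}$, and their coefficients are nonnegative with total sum $\kappa_{b'}$.

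For $b'=(a,c)$, every sign arising in $Df_c\cdot f_a$ is $+$, and every sign arising in $Df_a\cdot f_c$ is $-$. So nothing cancels in their difference. By Euler's identity its coefficients sum to $(q_c+q_a)\kappa_a\kappa_c$. This completes the induction. At $x=0$ all $y_i$ equal $1$, which proves the claim.

Let $w$ be a strictly increasing word of length $n$. Throughout the collecting process, the rightmost letters of the uncollected factors increase from left to right. So the process follows the leftmost strategy, and $\sum_b\nu(w,b)\kappa_b=V_n$. Also $S^w=(\ell/N)^n$. By (4),
$$\sum_{|b|=n}\xi_b|f_b(0)|\ge\binom Nn\Big(\frac\ell N\Big)^nV_n\ \xrightarrow[N\to\infty]{}\ \frac{2^{n-1}C_{n-1}}n\,\ell^n. \tag{12}$$
This holds for every $\ell>0$ and proves (a).

### Part (b)

Write $\ell=\ell_0+2\varepsilon$ with $\ell_0>1/8$ and $\varepsilon>0$. For $\ell_0$, the limit in (12) tends to infinity with $n$. So we can fix a system as in (a), of mass $\ell_0$, and a finite set $\mathcal F\subset\mathcal B$ with
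$$\varepsilon\sum_{a\in\mathcal F}\xi_a(N)\,|f_a(0)|\ge2. \tag{13}$$
We amplify this with two further letters $\alpha,\beta$, in the spirit of Sussmann's large-time counterexample [S]. Take $u_\alpha=u_\beta=\varepsilon\mathbf 1_{(N,N+1)}$ and $T=N+1$.

*The Hall set.* Order brackets first by their number of new letters, then by their number of $\beta$'s. Keep the previous order on brackets with no new letter, and break other ties arbitrarily. This order determines a Hall set that extends the previous one. Define
$$H_1=\{(a,\alpha):a\in\mathcal F\},\qquad H_2=\{(a,\beta):a\in\mathcal F\},$$
$$H_{k+1}=\{(b,b'):b\in H_{k-1},\ b'\in H_k\}\quad(k\ge2).$$
Elements of $H_k$ contain $n_k$ new letters, where $n_k$ is the $k$-th Fibonacci number. We have $\mathcal F<H_1<H_2<\cdots$. So all these brackets are Hall elements, and each has $m=1$ in the definition of $\xi$.

An element $b\in H_k$ corresponds to an arbitrary choice of $a_1,\dots,a_{n_k}\in\mathcal F$. For $s\in[0,1]$, $\xi_b(N+s)$ is a multiple of $s^{n_k}$. Each integration in the recursion contributes a factor $n_j/n_{j+1}\ge1/2$. Hence
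$$\xi_b(N+1)\ge\prod_{j=1}^{n_k}\frac{\varepsilon\,\xi_{a_j}(N)}2 . \tag{14}$$

*The vector fields.* Let $\mathcal A$ be the $\ell^1$-sum, over all words $\omega$ in $\alpha,\beta$, of the projective tensor powers $E^{\otimes|\omega|}$. It is a unital Banach algebra, whose product tensors the vectors and concatenates the words. For $x\in E$, let $x_\alpha$ and $x_\beta$ be its copies in the summands $\alpha$ and $\beta$.

On $E\times\mathcal A$ with the maximum norm, extend the old fields as $(f_i(x),0)$, and put
$$f_\alpha(x,z)=(0,(1+z)x_\alpha),\qquad f_\beta(x,z)=(0,(1+z)x_\beta).$$
Then (H) holds, and $f_{(a,\alpha)}=(0,(1+z)f_a(x)_\alpha)$ for $a\in\mathcal F$, and likewise for $\beta$. The bracket of $(0,(1+z)P(x))$ and $(0,(1+z)Q(x))$ is $(0,(1+z)(PQ-QP))$. So for $b\in H_k$, the vector $f_b(0)$ is an iterated commutator in $\mathcal A$ of copies of the $f_{a_j}(0)$.

Expand this commutator into signed products. We claim that the lexicographically least word $\omega_k$ that occurs comes from exactly one product. By induction, the two candidates for $\omega_{k+1}$ are $\omega_{k-1}\omega_k$ and $\omega_k\omega_{k-1}$, each arising once in its half of the commutator. They are different, since commuting words are powers of a common word, whereas the letter-count vectors of $\omega_{k-1}$ and $\omega_k$ have determinant $\pm1$.

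The $\omega_k$-component of $f_b(0)$ is therefore a single elementary tensor, and $|f_b(0)|\ge\prod_j|f_{a_j}(0)|$. With (13) and (14), this gives $\sum_{b\in H_k}\xi_b|f_b(0)|\ge1$ for every $k$. ∎

## 6. Proof of Theorem 3

For a Lipschitz path $X=\int u$ and a rooted tree $\tau$ labelled by $I$, define
$$X^\tau_{s,t}=\int_s^t\prod_jX^{\tau_j}_{s,s'}\,dX^i_{s'},\qquad\tau!=|\tau|\prod_j\tau_j! .$$
Here $i$ labels the root, the $\tau_j$ are the subtrees attached to the root, and $|\tau|$ is the number of vertices.

We use the following case of Boedihardjo's main theorem [B]. If, on $[0,1]$, we have $|X^\tau_{s,t}|\le h^{|\tau|}(t-s)^{|\tau|/p}$ for all trees with $|\tau|\le p$, then
$$|X^\tau_{s,t}|\le\frac{(c_ph)^{|\tau|}(t-s)^{|\tau|/p}}{(\tau!)^{1/p}}\qquad\text{for all trees }\tau,$$
where $c_p$ depends only on $p$.

To apply it, put
$$\omega(s,t)=\sum_{1\le|w|\le p}\ \sup_{(t_j)}\sum_j|S^w_{t_j,t_{j+1}}|^{p/|w|},$$
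with the supremum over partitions of $[s,t]$. This function is continuous and superadditive. If $X$ is not constant, use $\frac12\big(\omega(0,t)/\omega(0,T)+t/T\big)$ as the new time. The path remains Lipschitz. Each $X^\tau$ is a sum of at most $|\tau|!$ integrals $S^w$ with $|w|=|\tau|$. So the hypothesis holds with $h$ a constant multiple of $\|\mathbf X\|_p$, and
$$|X_{0,t}^\tau|\le(K_1\|\mathbf X\|_p)^{|\tau|}(\tau!)^{-1/p},\qquad K_1=K_1(p,|I|).$$

Following the correspondence between Hall elements and rooted trees (see Murua [M]), let $\tau_i$ be a single vertex labelled $i$. Obtain $\tau_{(a,c)}$ by attaching $\tau_a$ to the root of $\tau_c$. By induction, $\tau_b!=\varpi(b)$ and $\xi_b=X^{\tau_b}/\sigma_b$, where $\sigma_b$ is a positive integer independent of $u$.

For the control $\mathbf 1$ with all components equal to $1$, we have $X^\tau_{0,1}=1/\tau!$. Therefore, for every Hall set,
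$$|\xi_b(t,u)|\le(K_1\|\mathbf X\|_p)^{|b|}\,\varpi(b)^{1-1/p}\,\xi_b(1,\mathbf 1). \tag{15}$$

Now let $\mathbf X$ be a weakly geometric $p$-rough path. We use three standard facts [FV, Chapters 8–10].

- There are Lipschitz paths $X^{(k)}$ whose lifts converge uniformly to $\mathbf X$, with $\|\mathbf X^{(k)}\|_p\le K_2\|\mathbf X\|_p$ and $K_2=K_2(p,|I|)$.
- Each signature coefficient of $X^{(k)}$ converges to that of $\mathbf X$.
- For smooth compactly supported vector fields, the solutions driven by $X^{(k)}$ converge uniformly to the solution driven by $\mathbf X$.

Take $v_i\equiv KK_1K_2\|\mathbf X\|_p$ on $[0,1]$. By (15) and balance, $|\xi_b(t,\dot X^{(k)})|\le\xi_b(1,v)$ for all $b$, $t$ and $k$. In the limit, the same bound holds for $\xi_b(t,\mathbf X)$.

Put $\eta=(32|I|KK_1K_2)^{-1}$. Then Proposition 7 applies with $r=1/2$ and $\rho=\|\mathbf X\|_p/\eta$. By (iii), the solutions driven by $X^{(k)}$ stay in the ball of radius $r_*<1$ and equal
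$$\sum_{\mathbf b}\xi_{\mathbf b}(t,\dot X^{(k)})\,(L_{\mathbf b}\mathrm{id})(x_0).$$

Cut off the $f_i$ outside a slightly larger ball, and let $k\to\infty$. The solutions converge to the rough solution, which therefore stays in the ball of radius $r_*$. The series converge to the series for $\mathbf X$, by domination by $(d_{\mathbf b})$. By (ii), that series is the limit of Sussmann's product, and the product converges absolutely and uniformly.

Finally, truncating the product to $|b|\le N$ removes from (8) only terms with $|\mathbf b|>N$. The error bound follows from (i). ∎

## 7. Proof of Theorem 4

Brackets of length at least two that do not contain $0$ give the zero field. Brackets containing $0$ give fields $g_b(x)\partial_y$, whose flows are applied after those of $f_1$ and $f_2$. So if $1,2\in J$ and $G_J(0)$ is defined, then
$$G_J(0)=\Big(\bar x,\ \sum_{b\in J,\ b\text{ contains }0}\xi_b\,g_b(\bar x)\Big),\qquad\bar x=\xi_1+\xi_2\in(-1,1).$$
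If the product converges, the numbers $\xi_bg_b(\bar x)$ are therefore bounded.

For any word $w=w_1\cdots w_n$ in $\{1,2\}$, the bracket $b=(\cdots((0,w_1),w_2)\cdots,w_n)$ belongs to $\mathcal B$. It has $\xi_b=S^{0w}$ and $g_b(x)=(-1)^nn!\,(1-x)^{-n-1}$. So convergence at time $T$ implies that, for some $C$,
$$|S^{0w}(T)|\le C\,2^{|w|}/|w|!\qquad\text{for all such }w. \tag{16}$$

We contradict (16) using hyperbolic development, a method of Hambly and Lyons [HL] that was applied to Brownian motion in [BG]. In both parts $X^0_t=t$. For $\lambda>0$, consider
$$dY_0=dt+\lambda(Y_1\,dX^1+Y_2\,dX^2),\qquad dY_i=\lambda Y_0\,dX^i\quad(i=1,2),\qquad Y(0)=0.$$
Write this as $dY=e_0\,dt+\lambda\sum_i\Lambda_iY\,dX^i$, where $\|\Lambda_i\|=1$. Then
$$Y(T)=\sum_{n\ge0}\lambda^n\sum_{|w|=n}S^{0w}(T)\,\Lambda_{w_n}\cdots\Lambda_{w_1}e_0 .$$
So (16) implies
$$Y_0(T)\le Ce^{4\lambda}\qquad\text{for all }\lambda>0. \tag{17}$$

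**Part (a).** Take $u=(1,\,a\cos\omega t,\,a\sin\omega t)$ with $a=5/T$. Put $P=Y_1\cos\omega t+Y_2\sin\omega t$ and $Q=Y_2\cos\omega t-Y_1\sin\omega t$. Then
$$\dot Y_0=1+\lambda aP,\qquad\dot P=\lambda aY_0+\omega Q,\qquad\dot Q=-\omega P.$$
For large $\lambda$, with $\mu=(\lambda^2a^2-\omega^2)^{1/2}$, this gives
$$Y_0(T)=T+\lambda^2a^2\mu^{-3}(\sinh\mu T-\mu T).$$
Since $\mu T=5\lambda+o(1)$ as $\lambda\to\infty$, (17) fails for every $T$ and $\omega$.

The paths $X^1$ and $X^2$ have length at most $5$ and oscillation at most $2a/\omega$. So for $1<p<2$ we have $\|\mathbf X\|_p\to T$ as $\omega\to\infty$, and $T$ can be taken arbitrarily small. For $p\ge2$, Young's estimate bounds $\|\mathbf X\|_p$ by a constant times $\|\mathbf X\|_{3/2}$.

**Part (b).** By variation of constants, $Y_0(T)=\int_0^Th_{s,T}\,ds$. Here $(h_{s,t},Z_1,Z_2)$ solves the homogeneous Stratonovich system started from $e_0$ at time $s$. That system preserves $h^2-Z_1^2-Z_2^2=1$, so $h\ge1$. In Itô form,
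$$dh=\lambda^2h\,dt+\lambda(Z_1\,dB^1+Z_2\,dB^2),\qquad d\langle h\rangle=\lambda^2(h^2-1)\,dt.$$
The bounded process $h^{-1/2}$ therefore has drift at most $(-\frac12+\frac38)\lambda^2h^{-1/2}$. Hence $\mathbb E\,h_{s,T}^{-1/2}\le e^{-\lambda^2(T-s)/8}$.

Restrict the integral to $s\le T/2$ and apply Jensen's inequality to get
$$\mathbb E\,Y_0(T)^{-1/2}\le(2/T)^{1/2}e^{-\lambda^2T/16}.$$
By Markov's inequality, $\mathbb P(Y_0(T)\le e^{5\lambda})\to0$ as $\lambda\to\infty$. On the event that the product converges, (17) gives $Y_0(T)\le e^{5\lambda}$ for all large integers $\lambda$. By Fatou's lemma, that event has probability zero. ∎

## References

- [B] H. Boedihardjo, *Decay rate of iterated integrals of branched rough paths*, Ann. Inst. H. Poincaré C 35 (2018); arXiv:1501.05641.
- [BG] H. Boedihardjo, X. Geng, *Tail asymptotics of the Brownian signature*, Trans. Amer. Math. Soc. 372 (2019).
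- [BLM1] K. Beauchard, J. Le Borgne, F. Marbach, *On expansions for nonlinear systems: error estimates and convergence issues*, C. R. Math. 361 (2023), 97–189.
- [BLM2] K. Beauchard, J. Le Borgne, F. Marbach, *Convergent realizations of Lie subalgebras*, arXiv:2607.06490.
- [BZ] F. Baudoin, X. Zhang, *Taylor expansion for the solution of a stochastic differential equation driven by fractional Brownian motions*, arXiv:1112.2760.
- [FV] P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.
- [FZ] Q. Feng, X. Zhang, *Taylor expansions and Castell estimates for solutions of stochastic differential equations driven by rough paths*, arXiv:1209.4624.
- [HL] B. Hambly, T. Lyons, *Uniqueness for the signature of a path of bounded variation and the reduced path group*, Ann. of Math. 171 (2010).
- [LM] J. Le Borgne, F. Marbach, *Local convergence of Sussmann's infinite product for analytic vector fields*, arXiv:2606.14500.
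- [M] A. Murua, *The Hopf algebra of rooted trees, free Lie algebras, and Lie series*, Found. Comput. Math. 6 (2006).
- [R] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.
- [S] H. Sussmann, *A product expansion for the Chen series*, in *Theory and Applications of Nonlinear Control Systems*, North-Holland, 1986.
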